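\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\def\pr{\mathsf{P}}
\def\ep{\mathsf{E}}
\def\I{\mathbb{I}}
\def\cL{\mathcal{L}}
\def\cG{\mathcal{G}}
\def\cM{\mathcal{M}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\title{On the Stability and Instability of Covariate-Adaptive Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pocock and Simon's procedure is known to keep marginal imbalances bounded in probability when the covariates are i.i.d.\ and imbalances are measured by their squares. We examine both hypotheses. The first can be removed. If imbalances are raised to any power $\alpha>1$, then they have exponential tails, uniformly over the sample size and over all covariate sequences. If enrolment may react to earlier assignments, they grow at most logarithmically. Both orders are optimal, and both results allow several arms and unequal allocation. The second hypothesis cannot be removed. With $\alpha=1$, which is Pocock and Simon's range method, the two-arm design is stable for one or two covariates and for independent covariates. But for three equally weighted i.i.d.\ covariate measurements per patient and any biased coin, there is a covariate distribution under which the marginal imbalances grow linearly with positive probability.
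\end{abstract}

\section{Introduction}

Minimization (Taves, 1974; Pocock and Simon, 1975) is a standard way to balance the arms of a clinical trial over several prognostic factors. Each new patient is steered, usually by a biased coin (Efron, 1971), towards the arm that gives the smaller total imbalance on that patient's margins. Pocock and Simon left the measure of imbalance to the trialist. Their proposals include the variance and the range of the arm counts.

The theory came much later. Hu and Hu (2012) proved positive recurrence under a restriction on the weights. Ma, Hu and Zhang (2015) treated the two-arm marginal procedure. Hu and Zhang (2020, Theorems 3.1 and 4.1) covered all weights and any number of arms, and showed that the imbalances which receive weight have bounded moments of every order; see also Hu, Ye and Zhang (2023). Subsequent work allows continuous covariates (Ma, Li, Zhang and Hu, 2024; Zhang, 2023) and unequal allocation with non-Markovian rules (Fang and Ma, 2026). Tao and Zhang (2026) obtain bounded marginal imbalances for a modified procedure.

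All of these results assume i.i.d.\ covariates, and those on Pocock and Simon's procedure assume the variance measure. In a real trial, however, centres open at different dates, the population drifts, and a randomization test holds the observed covariates fixed. For the range measure we know of no general stability result. It is natural to ask whether minimization works for every stream of patients and for either measure.

In this paper we answer this question for the measures $|x|^\alpha$, $\alpha\ge1$. When $\alpha>1$ no assumption on the covariate distribution is needed, and bounded moments improve to exponential tails. The case $\alpha=1$ is the two-arm range method. It can fail even for i.i.d.\ patients, and three is the least number of covariates for which it does.

The main difficulty for $\alpha>1$ is that the usual quadratic test function has negative drift only after averaging over the next patient's covariates. We use instead one test function for each subspace spanned by a set of strata. This geometry is familiar in the deterministic Euclidean case. There, boundedness for all sequences is the perceptron cycling theorem (Block and Levin, 1970), and Czerwi\'nski et al.\ (2026) obtain explicit bounds, also for several arms, from chains of such subspaces. Those results concern rules that always take a minimizing arm, whereas a biased coin leaves every bounded set. Alweiss, Liu and Sawhney (2021) handle arbitrary fixed sequences with a specially tuned linear coin, and their bound grows logarithmically with the sample size. Our counterexample uses two standard tools: induced chains (Fayolle, Malyshev and Menshikov, 1995) and perturbed test functions (Kushner, 1984).

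Section 2 sets out the designs and Section 3 states the results for two arms. Section 4 treats several arms, Section 5 lists what remains open, and Section 6 contains the proofs.

\section{The Framework for Covariate-Adaptive Designs}

There are $I$ covariates, and the $i$th has $m_i$ levels. Patient $n$ belongs to a stratum $Z_n=k=(k_1,\ldots,k_I)$ and receives a treatment $T_n\in\{1,2\}$. A \emph{cell} is the whole population, a margin $(i;k_i)$ or a stratum. As in Hu and Hu (2012), these cells have nonnegative weights $w_o$, $w_{m,i}$ and $w_s$, not all zero. We write $w_A$ for the weight of a cell $A$.

Let $(\cG_n)$ be a filtration, where $\cG_n$ is the information present just before the $n$th assignment. It contains $Z_1,\ldots,Z_n$ and $T_1,\ldots,T_{n-1}$. Fix $\alpha\ge1$. Patient $n$ is assigned as follows.
\begin{enumerate}
\item[1)] For each cell $A$, let $D_{n-1}(A)$ be the number of earlier patients in $A$ on treatment 1 minus the number on treatment 2.
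\item[2)] Compute
\[
Imb_n^{(1)}=\sum_{A\ni Z_n}w_A|D_{n-1}(A)+1|^\alpha,\qquad
Imb_n^{(2)}=\sum_{A\ni Z_n}w_A|D_{n-1}(A)-1|^\alpha .
\]
\item[3)] Set $\pr(T_n=1\mid\cG_n)=g(Imb_n^{(1)}-Imb_n^{(2)})$, where $g:\mathbb R\to[0,1]$ satisfies
\begin{equation}\label{g}
\limsup_{x\to+\infty}g(x)<\tfrac12<\liminf_{x\to-\infty}g(x).
\end{equation}
\end{enumerate}
Efron's coin is $g(x)=(1-\beta\sgn x)/2$ with $0<\beta<1$. The designs of Hu and Zhang (2020) have $\alpha=2$ and a symmetric $g$. By the \emph{range method} we mean $\alpha=1$, $w_o=w_s=0$, all $w_{m,i}>0$, and Efron's coin.

We call the covariates \emph{exogenous} if the whole sequence $Z_1,Z_2,\ldots$ is $\cG_1$-measurable. This covers every sequence, fixed or random, that is generated independently of the coin tosses.

A cell is \emph{controlled} if it is a disjoint union of cells of positive weight. Thus the whole population is always controlled, the margins of covariate $i$ are controlled if $w_s+w_{m,i}>0$, and the strata are controlled if $w_s>0$. Let $M_n$ be the maximum of $|D_n(A)|$ over controlled cells.

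\section{Theoretical Properties}

Our first result makes no distributional assumption on the covariates.

\begin{theorem}\label{main}
Let $\alpha>1$. There are positive constants $\theta$ and $C$, depending only on $\alpha$, $g$, the weights and the numbers of levels, such that the following hold.
\begin{description}
\item[\rm (i)] If the covariates are exogenous, then
$\sup_n\ep[e^{\theta M_n}\mid Z_1,Z_2,\ldots]\le C$ almost surely.
\item[\rm (ii)] For arbitrary covariates, even if they are chosen in response to earlier assignments,
\[
\pr\Big(\max_{j\le n}M_j\ge x\Big)\le Cne^{-\theta x}\qquad\text{for all }n\ge1,\ x>0 .
\]
\end{description}
\end{theorem}

\begin{remark}\rm
For i.i.d.\ covariates and $0<g<1$, the imbalances of the cells of positive weight form an irreducible Markov chain. By (i) the chain is tight, hence positive recurrent, and all its moments are bounded. So (i) contains Theorem 3.1 of Hu and Zhang (2020). Their drift bound degenerates as the smallest stratum probability tends to zero, while our constants do not involve these probabilities.
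\end{remark}

\begin{remark}\rm
Both orders are optimal when $q\le g\le1-q$ for some $q>0$. Any $\ell$ consecutive patients all receive treatment 1 with conditional probability at least $q^\ell$. Hence $\pr(M_\ell\ge\ell)\ge q^\ell$, and the tails are no lighter than exponential. Now take $\ell=\lfloor\log n/(2\log(1/q))\rfloor$. Such a run occurs by time $n$ with probability at least $1-(1-q^\ell)^{\lfloor n/\ell\rfloor}\to1$, and it forces $\max_{j\le n}M_j\ge\ell/2$.

Exogeneity is needed in (i). Let a cell $A$ of positive weight contain the stratum $k$ but not $k'$. Enrol from $k$ until $|D_j(A)|\ge\ell/2$, and from $k'$ afterwards. Then $\pr(M_n\ge\ell/2)\to1$.
\end{remark}

We turn to $\alpha=1$. In the rest of this section the $Z_n$ are exogenous and i.i.d., and every stratum has probability $p(k)>0$. Under the range method the marginal imbalances then form an irreducible Markov chain. We call the method \emph{stable} if this chain is positive recurrent.

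\begin{theorem}\label{stable}
The range method is stable, for all weights and all $\beta\in(0,1)$, if $I\le2$ or if the $I$ covariates are mutually independent.
\end{theorem}

\begin{theorem}\label{unstable}
Consider the range method with $I=3$ and equal weights. For every $\beta\in(0,1)$ there are numbers of levels, positive stratum probabilities, a constant $v>0$, and two levels $+$ and $-$ of each covariate, such that
\[
\pr\Big(\frac{D_n(i;+)}n\to v\ \text{ and }\ \frac{D_n(i;-)}n\to-v\ \text{ for }i=1,2,3\Big)>0 .
\]
In particular the chain is transient, $M_n\to\infty$ almost surely, and $\liminf_n\ep M_n/n>0$.
\end{theorem}

Under complete randomization $\ep M_n=O(\sqrt n)$. So the range method can be worse than ignoring the covariates, on the very margins that it is meant to balance. Together the three theorems give the following dichotomy.

\begin{corollary}
Fix $\beta\in(0,1)$ and consider the marginal procedure with Efron's coin and equal weights. Its marginal imbalances are bounded in probability for all numbers of covariates and levels and all positive stratum probabilities if and only if $\alpha>1$. When $\alpha=1$, the least number of covariates for which this fails is three.
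\end{corollary}

\section{An Extension to Multi-Arm Clinical Trials}

Suppose that there are $K\ge2$ arms, with positive target proportions $\rho_1,\ldots,\rho_K$ that sum to one. Let $D_{n,t}(A)=\sum_{j\le n}\I\{Z_j\in A\}(\I\{T_j=t\}-\rho_t)$, and let $M_n$ be the maximum of $|D_{n,t}(A)|$ over arms and controlled cells. Put
\[
Imb_n^{(t)}=\sum_{A\ni Z_n}w_A\sum_{h=1}^K\big|D_{n-1,h}(A)+\I\{h=t\}-\rho_h\big|^\alpha .
\]
The probabilities $p_{n,t}=\pr(T_n=t\mid\cG_n)$ may depend on the past in any way, provided that for some constants $\delta\in(0,1]$ and $L$,
\begin{equation}\label{cond}
\sum_t(p_{n,t}-\rho_t)\,Imb_n^{(t)}\le L-\delta\Big(\max_tImb_n^{(t)}-\min_tImb_n^{(t)}\Big).
\end{equation}

\begin{theorem}\label{multi}
Let $\alpha>1$ and assume \eqref{cond}. Then both conclusions of Theorem \ref{main} hold, with constants depending only on $\alpha$, $\delta$, $L$, the targets, the weights and the numbers of levels.
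\end{theorem}

\begin{remark}\label{examples}\rm
For $K=2$ and equal targets, $M_n$ and $Imb_n^{(t)}$ are constant multiples of those in Section 2, and \eqref{g} implies \eqref{cond}. The ranking rule of Pocock and Simon has equal targets and gives probabilities $p_1\ge\cdots\ge p_K$ to the arms with scores $y_1\le\cdots\le y_K$. It satisfies \eqref{cond} whenever $p_1>p_K$, because
\[
\sum_t\Big(p_t-\frac1K\Big)y_t=\frac1K\sum_{t<h}(p_t-p_h)(y_t-y_h)\le-\frac{p_1-p_K}K(y_K-y_1).
\]
For unequal targets, one may take a minimizing arm with probability $\gamma>0$ and otherwise draw an arm from $\rho$. Then \eqref{cond} holds with $\delta=\gamma\min_t\rho_t$ and $L=0$.
\end{remark}

\section{Concluding Remarks}

The balance achieved by minimization with the variance measure does not depend on any sampling model for the patients. It holds conditionally on the observed covariates, which is the setting of a randomization test. The range method has no such guarantee.

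Our constants are not explicit, and their best dependence on the number of margins is open. We have not studied the within-stratum imbalances when $w_s=0$ and the covariates are not i.i.d. The distribution in Theorem \ref{unstable} has many levels and very unequal stratum probabilities. It rules out a general stability theorem, but it does not show that the range method fails in a typical trial.

\section{Appendix: Proofs}

Below, $c$ and $C$ are positive constants that may change from line to line. Theorem \ref{main} follows from Theorem \ref{multi} by Remark \ref{examples}.

\bigskip\noindent{\bf Proof of Theorem \ref{multi}.}
Let $X_n\in\mathbb R^d$ list the $D_{n,t}(A)$ with $w_A>0$, and put $\|x\|=(\sum_{A,t}w_A|x_{A,t}|^\alpha)^{1/\alpha}$. Then $M_n\le C\|X_n\|$. Since $\alpha>1$, this norm is strictly convex, and its gradient $G(x)$ is continuous for $x\ne0$ and homogeneous of degree zero. Hence, uniformly for bounded $v$,
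\begin{equation}\label{expand}
\|x+v\|=\|x\|+\langle G(x),v\rangle+o(1)\qquad\text{as }\|x\|\to\infty .
\end{equation}
Let $v_{k,t}$ be the increment of $X_n$ when a patient of stratum $k$ receives arm $t$. Then $\sum_t\rho_tv_{k,t}=0$. So the seminorm $|\ell|_k=\max_t|\langle\ell,v_{k,t}\rangle|$ is at most the range of the numbers $\langle\ell,v_{k,t}\rangle$.

Write $x=X_{n-1}$ and $k=Z_n$. Up to a term that does not depend on $t$, $Imb_n^{(t)}$ equals $\|x+v_{k,t}\|^\alpha$. Dividing \eqref{cond} by $\alpha\|x\|^{\alpha-1}$ and using \eqref{expand}, we obtain
\begin{equation}\label{lin}
\sum_tp_{n,t}\langle G(x),v_{k,t}\rangle\le-\delta|G(x)|_k+o(1)\qquad\text{as }\|x\|\to\infty .
\end{equation}

\smallskip\noindent\emph{Step 1: distances to subspaces.}
Let $E_k$ be the span of $v_{k,1},\ldots,v_{k,K}$. Let $\mathcal F$ be the finite family of all sums of the spaces $E_k$, including $\{0\}$. For $F\in\mathcal F$, let $r=r_F(x)$ be the point of $x+F$ of least norm, and put $d_F(x)=\|r\|$. We need two facts.

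First, there is a constant $B$ such that, for all $F$, $k$ and $x\notin F$,
\begin{equation}\label{F1}
d_{F+E_k}(x)\ge\big(1-B|G(r)|_k\big)d_F(x).
\end{equation}
Indeed, let $y$ be the point of $F+E_k$ nearest to $r$, so that $\|y\|\le2\|r\|$. By convexity, $d_{F+E_k}(x)=\|r-y\|\ge\|r\|-\langle G(r),y\rangle$. The functional $G(r)$ vanishes on $F$. Modulo $F$, the vector $y$ is a combination of the $v_{k,t}$ with coefficients at most $C\|y\|$ in absolute value. This gives \eqref{F1}.

Second, for each $\epsilon>0$ there is $\kappa(\epsilon)>0$ such that, for all $F$, $k$ and $x\ne0$,
\begin{equation}\label{F2}
d_F(x)\ge e^{-\kappa(\epsilon)}\|x\|\quad\Longrightarrow\quad|G(r)-G(x)|_k\le\epsilon .
\end{equation}
To see this, suppose that $\|x_j\|=1$, $d_F(x_j)\to1$, $x_j\to x$ and $r_F(x_j)\to r$. Then $x$ and $r$ both have least norm in $x+F$, so $x=r$ by strict convexity. Compactness and the continuity of $G$ give \eqref{F2}.

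\smallskip\noindent\emph{Step 2: a drift inequality that holds for each stratum.}
Put $b_d=1$ and, for $j=d-1,\ldots,0$,
\[
\epsilon_j=\frac{1-e^{-b_{j+1}/2}}B,\qquad
b_j=\min\Big\{\frac{b_{j+1}}4,\ \frac{\kappa(\delta\epsilon_j/4)}2\Big\}.
\]
Let $f_F=\exp(b_{\dim F})\,d_F$, $W=\max_Ff_F$ and $\eta=1-e^{-b_0}$. We claim that there are $R,\gamma>0$ such that
\begin{equation}\label{drift}
\ep[f_F(X_n)\mid\cG_n]\le f_F(x)-\gamma
\quad\text{if }E_k\not\subset F,\ \|x\|\ge R\text{ and }f_F(x)\ge(1-\eta)W(x).
\end{equation}
Let $j=\dim F$. The last condition in \eqref{drift} implies $d_F(x)\ge e^{-2b_j}W(x)$. Since $W(x)\ge\|x\|$, \eqref{F2} gives $|G(r)-G(x)|_k\le\delta\epsilon_j/4$. Since $F+E_k$ has larger dimension than $F$, we also have $W(x)\ge e^{b_{j+1}}d_{F+E_k}(x)$. Hence $d_{F+E_k}(x)\le e^{-b_{j+1}/2}d_F(x)$, and \eqref{F1} gives $|G(r)|_k\ge\epsilon_j$.

Now $d_F(x+v)\le\|r+v\|$ and $\|r\|\ge e^{-2}\|x\|$. By \eqref{expand} and \eqref{lin},
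\[
\ep[d_F(X_n)\mid\cG_n]-d_F(x)\le\sum_tp_{n,t}\langle G(r),v_{k,t}\rangle+o(1)
\le-\frac{3\delta\epsilon_j}4+\frac{\delta\epsilon_j}4+o(1).
\]
This proves \eqref{drift}.

\smallskip\noindent\emph{Step 3: exponential moments.}
Put $\Phi_F=e^{\theta f_F}$ and $\Phi=\sum_F\Phi_F$. The increments of $f_F(X_n)$ are bounded, and $e^u\le1+u+u^2$ for $|u|\le1$. So for a small fixed $\theta>0$, the conditions in \eqref{drift} imply $\ep[\Phi_F(X_n)\mid\cG_n]\le(1-\theta\gamma/2)\Phi_F(x)$. If $\|x\|<R$ or $f_F(x)<(1-\eta)W(x)$, then $\Phi_F(X_n)\le C\Phi(x)^{1-\eta}$. Therefore, with $c_0=\theta\gamma/2<1$ and a constant $C_0$,
\begin{equation}\label{key}
\begin{aligned}
\ep[\Phi_F(X_n)\mid\cG_n]&\le(1-c_0)\Phi_F(X_{n-1})+C_0\Phi(X_{n-1})^{1-\eta}&&\text{if }E_{Z_n}\not\subset F,\\
\Phi_F(X_n)&=\Phi_F(X_{n-1})&&\text{if }E_{Z_n}\subset F .
\end{aligned}
\end{equation}

For (i), put $u_F(n)=\ep[\Phi_F(X_n)\mid\cG_1]$, so that $u_F(0)=1$. Choose $H\ge1$ with $C_0(|\mathcal F|H)^{1-\eta}\le c_0H$. Suppose that $u_F(n-1)\le H$ for all $F$. By exogeneity, $\cG_1$ determines which line of \eqref{key} applies. In the second case $u_F(n)=u_F(n-1)$. In the first case Jensen's inequality gives
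\[
u_F(n)\le(1-c_0)H+C_0(|\mathcal F|H)^{1-\eta}\le H .
\]
Thus $u_F(n)\le H$ for all $n$. Taking $F=\{0\}$ and decreasing $\theta$ proves (i).

For (ii), summing \eqref{key} over $F$ gives $\ep[\Phi(X_n)\mid\cG_n]\le\Phi(x)+C\Phi(x)^{1-\eta}$. By concavity, $\ep[\Phi(X_n)^\eta\mid\cG_n]\le\Phi(x)^\eta+C$. So $\Phi(X_j)^\eta+C(n-j)$, $0\le j\le n$, is a nonnegative supermartingale, and it dominates $e^{\eta\theta\|X_j\|}$. The maximal inequality proves (ii). $\Box$

\bigskip\noindent{\bf Proof of Theorem \ref{stable}.}
The chain $X_n=(D_n(i;l))_{i,l}$ lives on the lattice $\mathbb X$ generated by its increments. Let $P$ be its kernel. For a state $x$, the overall imbalance is $D=\sum_lx_{i,l}$, for any $i$. Since $|y+1|-|y-1|=2\sgn y$ for integers $y$, a patient of stratum $k$ changes each of his or her margins by the same $\varepsilon=\pm1$, where
\[
\ep\varepsilon=-\beta h_k,\qquad h_k=\sgn\Big(\sum_iw_{m,i}\sgn x_{i,k_i}\Big).
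\]

Call a sequence of states \emph{regular} if $D$ and each coordinate either vanishes identically or tends to $+\infty$ or to $-\infty$, and not all of them vanish. We claim that it suffices to find $V,\Gamma\ge0$ such that
\begin{equation}\label{crit}
PV-V\le C-c\Gamma,\qquad\Gamma\to\infty\text{ along every regular sequence.}
\end{equation}
Indeed, \eqref{crit} bounds the averages $n^{-1}\sum_{j<n}\ep\Gamma(X_j)$. For each $y\in\mathbb X$ there is an $\ell$ with $\inf_xP^\ell(x,x+y)>0$. So the averages of $\ep\Gamma(X_j+y)$ are bounded as well. The same then holds for $\widetilde\Gamma=\sum_y\epsilon_y\Gamma(\cdot+y)$, if the $\epsilon_y>0$ are small enough. Every sequence of distinct states has a subsequence that becomes regular when its first term is subtracted. Hence $\widetilde\Gamma$ has finite sublevel sets. The averaged laws of the $X_j$ are therefore tight, and the chain is positive recurrent.

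Below, $Z=(Z^1,\ldots,Z^I)$ is a random stratum.

\smallskip\noindent\emph{Independent covariates, including $I=1$.}
Let $Z^i$ have law $p_i$, and put $y_{i,l}=x_{i,l}/p_i(l)$. The function $Q=\sum_i(\sum_lx_{i,l}^2/p_i(l)-D^2)$ is nonnegative by the Cauchy--Schwarz inequality. Since $\ep y_{i,Z^i}=D$,
\[
PQ-Q=-2\beta S+O(1),\qquad
S=\sum_i\Cov(y_{i,Z^i},h_Z)=\frac12\sum_i\ep\big[(y_{i,Z^i}-y_{i,\tilde Z^i})(h_Z-h_{\tilde Z})\big].
\]
In the $i$th term, $\tilde Z$ is $Z$ with its $i$th coordinate resampled. Each product is nonnegative, and it is at least $|x_{i,Z^i}|$ when $h_Z\ne h_{\tilde Z}$. Changing one level at a time, we conclude that
\begin{equation}\label{path}
h_k\ne h_{k'}\quad\Longrightarrow\quad S\ge c\min\{|x_{i,k_i}|:k_i\ne k'_i\}.
\end{equation}
If $D\ne0$, choose $k$ with $x_{i,k_i}\sgn D\ge|D|/m_i$ for all $i$. By \eqref{path}, either $h_{k'}=\sgn D$ for all $k'$, or $S\ge c|D|$. In both cases $D\,\ep h_Z\ge|D|-CS$. As $PD^2-D^2=1-2\beta D\,\ep h_Z$, the inequality in \eqref{crit} holds with $V=Q+\epsilon D^2$ for a small $\epsilon$, and $\Gamma=S+|D|$.

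Take a regular sequence with $D\equiv0$. Each covariate either has only zero margins, or has one margin tending to $+\infty$ and another to $-\infty$. Let $k$ use margins that tend to $+\infty$ and $k'$ margins that tend to $-\infty$, with $k_i=k'_i$ for the covariates of the first kind. Eventually $h_k=1$ and $h_{k'}=-1$, so $S\to\infty$ by \eqref{path}.

\smallskip\noindent\emph{Two covariates with equal weights.}
Take $V=\sum x_{i,l}^2$. Then $PV-V=2-2\beta\Gamma$, where
\[
\Gamma=\ep\big[|x_{1,Z^1}+x_{2,Z^2}|\,\I\{x_{1,Z^1}x_{2,Z^2}\ge0\}\big].
\]
In a regular sequence we may assume by symmetry that some $x_{1,l}\to+\infty$. If some margin of the second covariate is eventually nonnegative, then $\Gamma\to\infty$. Otherwise all of these margins tend to $-\infty$. Then so do $D$ and some $x_{1,l'}$, and again $\Gamma\to\infty$.

\smallskip\noindent\emph{Two covariates with $w_{m,1}>w_{m,2}$.}
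Now $h_k=\sgn x_{1,k_1}+\I\{x_{1,k_1}=0\}\sgn x_{2,k_2}$. Put
\[
Q_1=\sum_lx_{1,l}^2,\qquad Q_2=\sum_l\Big(x_{2,l}-\sum_j\pr(Z^2=l\mid Z^1=j)\,x_{1,j}\Big)^2 .
\]
The $l$th bracket has increment $\varepsilon(\I\{Z^2=l\}-\pr(Z^2=l\mid Z^1))$. Therefore
\[
PQ_1-Q_1=1-2\beta\ep|x_{1,Z^1}|,\qquad PQ_2-Q_2\le-2\beta S+C(1+\ep|x_{1,Z^1}|),
\]
where $S=\ep[\I\{x_{1,Z^1}=0\}\Cov(x_{2,Z^2},\sgn x_{2,Z^2}\mid Z^1)]\ge0$. Take $V=Q_2+BQ_1$ with $B$ large, and $\Gamma=S+\ep|x_{1,Z^1}|$. If all the $x_{1,l}$ vanish along a regular sequence, then $D\equiv0$. The second covariate then has margins tending to both infinities, and $S\to\infty$. $\Box$

\bigskip\noindent{\bf Proof of Theorem \ref{unstable}.}
The idea is to give each level a price, and to use frequent strata whose three prices sum to zero. Such strata cannot change the price-weighted sum of the imbalances. With them we build levels of price zero whose imbalances are negative most of the time. In a rare stratum, two of these levels outvote a level whose imbalance is large and positive, and push it further up.

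\smallskip\noindent\emph{Step 1: networks.}
Each covariate has two \emph{outer} levels $+$ and $-$, with prices $1$ and $-1$. A \emph{network} consists of finitely many further \emph{inner} levels of the three covariates, a real price for each, and arrival rates $\lambda(k)\ge0$ for the strata. The price $\phi(k)$ of a stratum is the sum of the prices of its three levels. The network is \emph{neutral} if $\phi(k)=0$ whenever $\lambda(k)>0$.

The state $y$ of a network is the integer vector of inner imbalances. An inner level votes the sign of its imbalance, while the outer levels always vote $+1$ and $-1$ respectively. Let $h_k(y)$ be the sign of the sum of the three votes in $k$, and let $1_k$ indicate the inner levels of $k$. The state evolves in continuous time with generator
\[
\cL f(y)=\sum_k\lambda(k)\sum_{\varepsilon=\pm1}\frac{1-\beta\varepsilon h_k(y)}2\,\big[f(y+\varepsilon1_k)-f(y)\big].
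\]
This is the range method with the signs of the outer imbalances frozen. We can permute the covariates of a network. We can also \emph{reflect} it, by exchanging $+$ and $-$ and negating the inner prices; this turns the process $y$ into $-y$. In a \emph{union} of networks the inner levels are kept disjoint.

Call a network \emph{stable} if there is a Lipschitz function $U\ge1$ with finite sublevel sets such that
\begin{equation}\label{U}
\cL U^2\le C-cU .
\end{equation}
Since $\cL U^2=2U\cL U+O(1)$, it is equivalent to ask that $\cL U\le-c$ outside a finite set.

We use the following standard fact (Meyn and Tweedie, 1993, Theorems 11.3.4 and 14.3.7, after uniformization). If a chain is irreducible, $V,f\ge0$, $\cL V\le C-f$, and $f$ has finite sublevel sets, then the chain is positive recurrent and its stationary law $\pi$ has $\pi f\le C$. Every jump of a network can be reversed, so its states split into closed irreducible classes, and the fact applies to each class. Stable networks therefore have the following properties.
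\begin{description}
\item[\rm (a)] Every stationary law $\pi$ is a mixture of the stationary laws of the classes. By truncation, $\pi\cL f=0$ for every Lipschitz $f$.
\item[\rm (b)] A union of two stable networks is stable, with $U^2=U_1^2+U_2^2$. Its stationary laws are mixtures of products of stationary laws.
\item[\rm (c)] If the rates are increased by a total of $O(\eta)$, then \eqref{U} persists for small $\eta$, with constants independent of $\eta$. The stationary laws are tight as $\eta\to0$, and their limits are stationary for the original network.
\end{description}

The next lemma adds one slowly moving level.

\begin{lemma}\label{ext}
Take a stable network with state $y$. Add an inner level with imbalance $x$, and give the strata that contain it rates $\eta\mu(k)$, where $\mu$ is a probability distribution. Let $H_s(y)=\sum_k\mu(k)h_k$ when $\sgn x=s$. Suppose that $\pi H_{-1}<0<\pi H_1$ for every stationary law $\pi$ of the original network.

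Then the new network is stable for small $\eta$, and its stationary laws are tight as $\eta\to0$. Under every limit law $\hat\pi$, the conditional law of $y$ given $x$ is stationary for the original network, and
\begin{equation}\label{cross}
2\beta\,\hat\pi[H_1;\,x>0]=\hat\pi[1-\beta H_0;\,x=0],\qquad
-2\beta\,\hat\pi[H_{-1};\,x<0]=\hat\pi[1+\beta H_0;\,x=0].
\end{equation}
\end{lemma}

\noindent{\bf Proof.}
Scale $U$ so that $\cL U\le-2$ outside a finite set $\mathcal K$. Put $f=\cL U-\beta H_1$, and let $P_s$ be the semigroup of $\cL$. The function $f$ is bounded, it is at most $-1$ outside $\mathcal K$, and $\pi f<0$ for every stationary $\pi$. By the ergodic theorem, $\int_0^tP_sf(y)\,ds\le C-ct$ for all $t$ and all $y\in\mathcal K$, with $c\le1$. The strong Markov property at the hitting time of $\mathcal K$ extends this bound to all $y$.

Fix a large $t$, and let $W=U+\int_0^t(1-s/t)P_sf\,ds$, plus a constant that makes it nonnegative. Then $W$ is Lipschitz, $W\le CU$, and integration by parts gives
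\[
\cL W-\beta H_1=\frac1t\int_0^tP_sf\,ds\le-c .
\]
Let $\cL_\eta$ be the new generator, and let the constants below be independent of $\eta$. We have $\cL_\eta(x+\eta W)\le-c\eta+O(\eta^2)$ when $x>0$, and $\cL_\eta(x+\eta W)=O(\eta)$ everywhere. The function $x+\eta W$ makes jumps of size $O(\eta)$ at a bounded rate, and bounded jumps at rate $\eta$. Put $V_+=(x+\eta W)^+$, and note that $V_+\le CU$ when $x\le0$. For small $\eta$ it follows that
\[
\cL_\eta V_+^2\le2V_+\cL_\eta(x+\eta W)+C\eta\le\eta(CU-cx^+).
\]
Define $V_-$ in the same way from $-x$ and $-H_{-1}$. Since $\cL_\eta U^2\le C-cU$, the function $\widetilde U=(1+V_+^2+V_-^2+B\eta U^2)^{1/2}$, with $B$ large, satisfies
\[
\cL_\eta\widetilde U^2\le\eta(C-c|x|-cU).
\]
It is Lipschitz, has finite sublevel sets, and is at most $C(|x|+U)$. This proves stability. It also bounds the stationary mean of $|x|+U$ uniformly in $\eta$, which gives tightness.

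Let $\pi_\eta$ be stationary laws that converge to $\hat\pi$. For finitely supported $\psi(x,y)$, the identity $\pi_\eta\cL_\eta\psi=0$ gives $\hat\pi\cL\psi=0$. This is the assertion about conditional laws. The identities $\eta^{-1}\pi_\eta\cL_\eta x^\pm=0$ give \eqref{cross} in the limit. $\Box$

\medskip\noindent\emph{Step 2: combining laws.}
Write $\nu=(a,z,b)$ for the law that puts these masses on $1,0,-1$, and let $\bar\nu=(b,z,a)$. Say that $\nu$ is \emph{available at price} $\phi$ if the following holds for every $\epsilon>0$. Some stable neutral network has an inner level of price $\phi$ whose vote has a law within $\epsilon$ of $\nu$ under every stationary law. This level can be placed in any covariate. By reflection, $\bar\nu$ is then available at price $-\phi$.

\begin{lemma}\label{rule}
Let $\nu_1,\nu_2$ be available at prices $\phi_1,\phi_2$. Let $u$ be the sum of independent variables with these laws, and put $e=\ep\sgn u$. Let $t\in[0,1]$ satisfy $t\ep u^+<1$ and $t\ep u^-<1$, with $t=1$ unless $\phi_1+\phi_2=0$. Then the law $\nu_1\oplus_t\nu_2=(a,z,b)$ defined by
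\begin{equation}\label{oplus}
\frac az=\frac{1+\beta te}{2\beta(1-t\ep u^+)},\qquad
\frac bz=\frac{1-\beta te}{2\beta(1-t\ep u^-)}
\end{equation}
is available at price $\phi_1+\phi_2$. Its masses are positive, and $z\le1/2$.
\end{lemma}

\noindent{\bf Proof.}
Take the union of two networks that provide $\bar\nu_1$ in covariate 1 and $\bar\nu_2$ in covariate 2, to within $\epsilon$. Add a level of price $\phi_1+\phi_2$ to covariate 3. Let $\mu$ give mass $t$ to the stratum formed by these three levels, and mass $1-t$ to the stratum formed by $+$, $-$ and the new level. The new network is neutral.

By (b), $\pi H_s=t\ep\sgn(s-u)+(1-t)s+O(\epsilon)$ for every stationary $\pi$. Since $u$ is an integer with $|u|\le2$, we have $\sgn(1-u)=1-u^+$ and $\sgn(-1-u)=u^--1$. Up to $O(\epsilon)$, therefore,
\[
\pi H_1=1-t\ep u^+,\qquad\pi H_0=-te,\qquad\pi H_{-1}=-(1-t\ep u^-).
\]
Lemma \ref{ext} applies, and \eqref{cross} becomes \eqref{oplus} as $\epsilon\to0$. Finally, $(a+b)/z\ge1/\beta>1$. $\Box$

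\medskip
If $\nu_j=(a_j,z_j,b_j)$ has mean $\tau_j=a_j-b_j$, direct calculation gives
\begin{equation}\label{forms}
\begin{gathered}
\ep u^+=a_1(1-b_2)+a_2(1-b_1),\qquad\ep u^-=b_1(1-a_2)+b_2(1-a_1),\\
2e=\tau_1(1+z_2)+\tau_2(1+z_1).
\end{gathered}
\end{equation}

\smallskip\noindent\emph{Step 3: a law with positive masses and positive mean is available at price $1/2$.}
Take one inner level of price $-1/2$ in each covariate, with imbalances $y_1,y_2,y_3$. Give rate $1/3$ to each of the three strata formed by two inner levels and $+$. This network is neutral, and $\cL=P-\mathrm{Id}$ for a Markov kernel $P$. We first show that it is stable.

Let $h_j=\sgn(1+\sum_{i\ne j}\sgn y_i)$. Put $\mathcal A_\pm=\{h_1=h_2=h_3=\pm1\}$, and let $\cM$ be the set of remaining states. A state is in $\mathcal A_-$ if and only if all its coordinates are negative. It is in $\mathcal A_+$ if and only if all are nonnegative or two are positive. So no single step joins $\mathcal A_-$ to $\mathcal A_+$. On $\cM$ we have $\min_jy_j<0\le\max_jy_j$, and the $h_j$ are not all equal. Also, $y_i\le y_j$ implies $h_i\ge h_j$. For $Q=\sum_{i<j}(y_i-y_j)^2$ it follows that
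\[
PQ-Q=2+\frac{2\beta}3\sum_{i<j}(y_i-y_j)(h_i-h_j)\le2-\frac{2\beta}3\|y\|_\infty\I_{\cM}.
\]
Put $R=(B^2+Q)^{1/2}$, with $B\ge1$ to be chosen. As $Q\le8\|y\|_\infty^2$, concavity gives
\begin{equation}\label{R}
PR-R\le\frac1B-\frac\beta9\,\I_{\cM}\qquad\text{when }\|y\|_\infty\ge B .
\end{equation}

Let $m(y)$ be the absolute value of the median of $y_1,y_2,y_3$, and fix an integer $N$ with $2\beta N/3-\sqrt{2N}\ge2$. There are two cases.

Suppose that $\cM$ cannot be reached from $y$ in at most $N$ steps. Then the chain stays in one set $\mathcal A_\pm$, on which $m$ is $\pm$ the median. Its first $N$ increments are i.i.d., with mean $\mp(2\beta/3)(1,1,1)$ and squared length 2. The median is 1-Lipschitz, so $P^Nm-m\le-2\beta N/3+\sqrt{2N}\le-2$. Hence $P^{N+1}m-m\le-1$.

Otherwise the chain visits $\cM$ by time $N$ with probability at least $\zeta=((1-\beta)/6)^N$, and trivially $P^{N+1}m-m\le N+1$.

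Take $\kappa=\beta\zeta/(9N+18)$, $B=2(N+1)/\kappa$ and $U_0=R+\kappa m$. In both cases \eqref{R} gives $P^{N+1}U_0-U_0\le-\kappa/2$ when $\|y\|_\infty\ge B+N$. The function $U=\sum_{j=0}^NP^jU_0$ differs from $(N+1)U_0$ by a bounded amount, and $\cL U=P^{N+1}U_0-U_0$. So the network is stable.

It has two classes, given by the parity of $y_1+y_2+y_3$. Let $\pi_0,\pi_1$ be their stationary laws. The equations $\pi_i\cL y_j=0$, $j=1,2,3$, give $\pi_ih_3=0$. We have $h_3\ge\sgn y_1$, with strict inequality when $y_1=0<y_2$. Hence $\pi_i\sgn y_1<0$ for $i=0,1$.

To remove the dependence on the class, add a level of price $-1/2$ to covariate 2. Use it in a single stratum, together with the inner level of covariate 1 and the level $+$. This stratum has price zero, $H_1=1$ and $H_{-1}=\sgn y_1$, so Lemma \ref{ext} applies. The parity of $y_1+y_2+y_3$ now flips at the constant rate $\eta$, and so is uniform under every stationary law. In every limit law, therefore, $y$ has law $(\pi_0+\pi_1)/2$. Thus the law of $\sgn y_1$ under $(\pi_0+\pi_1)/2$ is available at price $-1/2$. Reflection gives a law $\nu=(a,z,b)$, available at price $1/2$, with $a,z,b>0$ and $\tau=a-b>0$.

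\smallskip\noindent\emph{Step 4: an asymmetric law is available at price zero.}
By \eqref{oplus}, $\nu\oplus_0\bar\nu$ and $\nu\oplus_{1/2}\bar\nu$ are two different symmetric laws, available at price zero. Write them as $\sigma_j=(\xi_j,1-2\xi_j,\xi_j)$, $j=1,2$. For the pair $\nu,\sigma_j$, \eqref{forms} gives
\[
\ep u^+=a+\xi_jz<1,\qquad\ep u^-=b+\xi_jz<\ep u^+,\qquad e=\tau(1-\xi_j)>0 .
\]
So $\nu_j=\nu\oplus_1\sigma_j$ is available at price $1/2$ and has mean $\tau_j>0$. Moreover $\nu_1\ne\nu_2$, because
\[
\frac{b_j}{z_j}=\frac{1-\beta\tau(1-\xi_j)}{2\beta(1-b-\xi_jz)}
\]
is strictly increasing in $\xi_j$.

Now consider the pair $\nu_1,\bar\nu_2$. Here $\ep u=\tau_1-\tau_2$ and $2e=\tau_1(1+z_2)-\tau_2(1+z_1)$. These cannot both vanish, since $\nu_1\ne\nu_2$ and $\tau_j>0$. By \eqref{oplus}, $\nu_1\oplus_t\bar\nu_2$ is symmetric only if
\[
t(2\beta e+\ep u)-\beta t^2e\,\ep|u|=0 .
\]
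This polynomial in $t$ is not identically zero, so some small $t$ gives an asymmetric law. After a reflection if necessary, we have a law with $a>b>0$ and $z\le1/2$ that is available at price zero.

\smallskip\noindent\emph{Step 5: a law with $a>0.9$ is available at price zero.}
Let $\nu=(a,z,b)$ now denote the law from Step 4. For the pair $\nu,\nu$ we have
\[
\ep u^+=2a(1-b)>\ep u^-=2b(1-a),\qquad e=(a-b)(1+z)>0 .
\]
As long as $\ep u^+<1$, replace $\nu$ by $\nu\oplus_1\nu=(a',z',b')$. The price remains zero, and $a'>b'$. Since $\ep|u|=2(a+b)-4ab\ge1-z^2\ge3/4$,
\[
\frac{a'+b'}{z'}\ge\frac12\Big(\frac1{1-\ep u^+}+\frac1{1-\ep u^-}\Big)\ge\frac2{2-\ep|u|}\ge\frac85 .
\]
So $a+b>3/5$ after the first replacement. From then on $2(a+b)-2ab\ge2(a+b)-(a+b)^2/2>1$, and therefore
\[
b(1-\ep u^-)-a(1-\ep u^+)=(a-b)\big(2(a+b)-2ab-1\big)>0 .
\]
By \eqref{oplus}, $a'/b'\ge(1+\beta(a-b))\,a/b$. If the replacements continued for ever, $a/b$ would increase and $a-b$ would stay bounded away from zero. Then $b\to0$ and $\liminf2a(1-b)\ge6/5$, a contradiction.

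We thus reach a law with $\ep u^+\ge1$ and $\ep u^+>\ep u^-$. Let $t\uparrow1/\ep u^+$ in $\nu\oplus_t\nu$. The first ratio in \eqref{oplus} tends to infinity and the second stays bounded. So the mass at $1$ tends to one.

\smallskip\noindent\emph{Step 6: the covariate distribution.}
By Step 5 and reflection, there is a stable neutral network with two levels of price zero, in covariates 1 and 2, each of which votes $-1$ with probability above $0.9$ under every stationary law. Let $k^*$ consist of these two levels and $+$. Then $\phi(k^*)=1$, and $\pi h_{k^*}<-0.6$ for every stationary $\pi$.

Form the union of the six images of this network under the group generated by reflection and the cyclic shift of the covariates. Each of the six images $k$ of $k^*$ satisfies $\phi(k)\,\pi h_k<-0.6$. Add rate $\eta$ to these six strata, and add rate $\eta^2$ to every stratum. By (c) the resulting network is stable for small $\eta$. It is irreducible, because a stratum with exactly one inner level changes only that coordinate. Let $\pi_\eta$ be its stationary law.

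Put $J(k)=-\beta\lambda(k)\pi_\eta h_k$, and let $v(A)=\sum_{k\in A}J(k)$ be the mean velocity of the imbalance on a margin $A$. By (a), $v(A)=0$ for inner margins. By symmetry and the uniqueness of $\pi_\eta$, there is a number $v$ such that $v(i;\pm)=\pm v$ for all $i$. Sum the velocities with the prices as coefficients. Strata of price zero contribute nothing, so (c) gives
\[
6v=\sum_k\phi(k)J(k)\ge3\beta\eta-O(\eta^2)>0
\]
for small $\eta$. Fix such an $\eta$, rescale time so that the rates sum to one, and take $p(k)=\lambda(k)$.

First run the design with these stratum probabilities and with the outer votes frozen, starting from zero. By the ergodic theorem, $D_n(i;\pm)/n\to\pm v$ almost surely. Hence, for some integer $B$, there is positive probability that $\pm D_n(i;\pm)>-B$ for all $n$ and $i$.

Now run the true range method. With positive probability, its first $B$ patients are in stratum $(+,+,+)$ and receive treatment 1, and its next $B$ patients are in stratum $(-,-,-)$ and receive treatment 2. The inner imbalances are then zero and the outer ones are $\pm B$. From that time on, the true and frozen designs can be coupled to make the same assignments for as long as the outer imbalances keep their signs. With positive probability they keep them for ever, and then $D_n(i;\pm)/n\to\pm v$. The irreducible chain is therefore transient, which gives $M_n\to\infty$ almost surely. Fatou's lemma gives $\liminf_n\ep M_n/n>0$. $\Box$

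\bigskip
\begin{center}REFERENCES\end{center}
{\footnotesize
\begin{enumerate}
\renewcommand{\labelenumi}{[\arabic{enumi}]}
\item Alweiss, R., Liu, Y. P. and Sawhney, M. (2021). Discrepancy minimization via a self-balancing walk. \textit{Proceedings of the 53rd ACM Symposium on Theory of Computing}, 14--20.
\item Block, H. D. and Levin, S. A. (1970). On the boundedness of an iterative procedure for solving a system of linear inequalities. \textit{Proceedings of the American Mathematical Society} \textbf{26}, 229--235.
\item Czerwi\'nski, W., Dadush, D., Ergen, E., Ghosh, A., Lasota, S. and Orlikowski, \L. (2026). Greedy vector balancing. arXiv:2606.17991.
\item Efron, B. (1971). Forcing a sequential experiment to be balanced. \textit{Biometrika} \textbf{58}, 403--417.
\item Fang, H. and Ma, W. (2026). A general (non-Markovian) framework for covariate adaptive randomization: achieving balance while eliminating the shift. arXiv:2602.22648.
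\item Fayolle, G., Malyshev, V. A. and Menshikov, M. V. (1995). \textit{Topics in the Constructive Theory of Countable Markov Chains}. Cambridge University Press.
\item Hu, F., Ye, X. and Zhang, L.-X. (2023). Multi-arm covariate-adaptive randomization. \textit{Science China Mathematics} \textbf{66}, 163--190.
\item Hu, F. and Zhang, L.-X. (2020). On the theory of covariate-adaptive designs. arXiv:2004.02994.
\item Hu, Y. and Hu, F. (2012). Asymptotic properties of covariate-adaptive randomization. \textit{Annals of Statistics} \textbf{40}, 1794--1815.
\item Kushner, H. J. (1984). \textit{Approximation and Weak Convergence Methods for Random Processes}. MIT Press.
\item Ma, W., Hu, F. and Zhang, L.-X. (2015). Testing hypotheses of covariate-adaptive randomized clinical trials. \textit{Journal of the American Statistical Association} \textbf{110}, 669--680.
\item Ma, W., Li, P., Zhang, L.-X. and Hu, F. (2024). A new and unified family of covariate adaptive randomization procedures and their properties. \textit{Journal of the American Statistical Association} \textbf{119}, 151--162.
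\item Meyn, S. P. and Tweedie, R. L. (1993). \textit{Markov Chains and Stochastic Stability}. Springer, London.
\item Pocock, S. J. and Simon, R. (1975). Sequential treatment assignment with balancing for prognostic factors in the controlled clinical trial. \textit{Biometrics} \textbf{31}, 103--115.
\item Tao, Y. and Zhang, L.-X. (2026). An improved minimization method: eliminating shift and variance inflation while maintaining marginal balance. arXiv:2611.08378.
\item Taves, D. R. (1974). Minimization: a new method of assigning patients to treatment and control groups. \textit{Clinical Pharmacology and Therapeutics} \textbf{15}, 443--453.
\item Zhang, L.-X. (2023). Asymptotic properties of multi-treatment covariate adaptive randomization procedures for balancing observed and unobserved covariates. arXiv:2305.13842.
\end{enumerate}}
\end{document}
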